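\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\topic}[1]{\medskip\noindent{\em #1}\par\nopagebreak}

\begin{document}

\title{Negative association without unimodality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kahn and Neiman showed that a measure on a Boolean cube can be negatively
associated under every external field and still have a rank sequence that
is not unimodal. We give a short, self-contained proof, which obtains
negative association directly by conditioning independent variables on
their sum. We also give short proofs of two positive results of the same
authors: almost exchangeable measures have the Feder--Mihail property,
and Rayleigh measures on at most five variables are ultra-log-concave.
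\end{abstract}

\section{Introduction}

The subject of this note is the theorem of Kahn and Neiman \cite{KN} that
negative association, even under all external fields, does not force
unimodality. We first fix terminology, state the results and compare our
arguments with earlier ones. The whole proof of the main theorem is in
Sections \ref{AE} and \ref{Ctrx}.

We consider probability measures $\mu$ on $\{0,1\}^V$, with $V$ finite,
and write $|\eta|=\sum\eta_i$ and $[n]=\{1,\ldots,n\}$. The words
{\em increasing} and {\em decreasing} are used in the weak sense and refer
to the product order.

\topic{Negative association}

A measure is {\em negatively associated} (NA) if $\E fg\le \E f\,\E g$
whenever $f$ and $g$ are increasing functions of disjoint sets of
coordinates. It is {\em negatively correlated} (NC) if this holds when
$f$ and $g$ are two distinct coordinates. An {\em external field}
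$W\in(0,\infty)^V$ turns $\mu$ into
\[
W\circ\mu(\eta)\propto\mu(\eta)\prod W_i^{\eta_i}.
\]
The limiting values $W_i=0,\infty$ are also allowed, and mean conditioning
on $\eta_i=0,1$ respectively. We call $\mu$ NA+ if every $W\circ\mu$ is
NA, and NC+ (or {\em Rayleigh}) if every $W\circ\mu$ is NC. A measure is
{\em almost exchangeable} if it is symmetric in all its coordinates but
at most one.

\topic{Log-concavity}

A nonnegative sequence $(h_s)$ is {\em log-concave} (LC) if its support is
an interval and $h_s^2\ge h_{s-1}h_{s+1}$ for all $s$. The {\em rank
sequence} of $\mu$ is $r_i=\mu(|\eta|=i)$. The measure is {\em unimodal}
if $(r_i)$ first increases and then decreases, and
{\em ultra-log-concave} (ULC) if $(r_i/\binom{|V|}{i})$ is LC. The second
property implies the first.

Pemantle \cite[Conjecture 4]{Pem} conjectured that NA+ implies ULC, and
both he and Wagner \cite{Wagner} conjectured that NC+ is already enough.
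Borcea, Br\"and\'en and Liggett \cite{BBL} found the first counterexample;
it has 20 variables and an LC rank sequence. Markstr\"om \cite{Mark}
showed that NA does not imply unimodality. The main theorem of \cite{KN}
strengthens both results.

\begin{thm}[\cite{KN}, Theorem 6]\label{main}
NA+ implies neither ULC nor unimodality.
\end{thm}

The examples of \cite{KN} have 12 and 46 variables respectively. We keep
their design and adjust the weights, which gives 12 and 40. The work, in
either case, is to verify NA+, and this is the part we simplify.

In \cite{KN} the verification has two stages. First NC+ is checked, using
Pemantle's characterization of exchangeable Rayleigh measures
\cite[Theorem 2.7]{Pem} for one kind of pair of coordinates and a
stochastic domination argument for the other. Then NC+ is upgraded to NA+
by the theorem that the two agree for almost exchangeable measures
\cite[Corollary 6.6]{BBL}. The short proof of that theorem in \cite{KN}
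rests on the Feder--Mihail induction \cite{FM}, and on the fact that a
product measure conditioned on $|\eta|=s$ increases stochastically
with $s$.

Of these ingredients we keep only a version of the last
(Lemma \ref{step}), and we prove it. Pairwise correlations, the
exchangeable case and the Feder--Mihail induction play no part. The point
is to attach the exceptional coordinate to an auxiliary integer variable
$Y$. The measure then consists of independent pieces conditioned on a
single sum, and the field at the exceptional coordinate only reweights the
piece containing $Y$.

The tools are classical. Lemma \ref{step} is an easy case of the
monotonicity theorems of Efron \cite{Efron} and Harper \cite{Harper}.
The way we use it is the way Joag-Dev and Proschan \cite{JP} showed that
independent log-concave variables are NA given their sum; a similar final
step occurs in \cite{KN2}. The resulting criterion for NA+
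(Proposition \ref{crit}) also follows from \cite[Section 6]{BBL}, so our
contribution is its proof.

\topic{Two positive results}

A measure has the {\em Feder--Mihail property} (FM) if every increasing
event has nonnegative covariance with some coordinate, and is FM+ if this
remains true under every external field.

\begin{thm}[\cite{KN}, Theorem 14]\label{TFM}
Every almost exchangeable measure is FM+.
\end{thm}

\begin{thm}[\cite{KN}, Theorem 7]\label{five}
Every NC+ measure on at most five variables is ULC.
\end{thm}

The second of these answered a question of Choe and Wagner \cite{CW}.
Neither is needed for Theorem \ref{main}, but both have much shorter
proofs than the original ones. In Section \ref{SFM} one pointwise
inequality replaces the case analysis of \cite[Lemma 25]{KN}. In
Section \ref{Sfive} one quadratic inequality replaces the six quadratics
and the optimization problem in the proof of \cite[Lemma 30]{KN}.

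\section{Almost exchangeable measures}\label{AE}

Let $X$ be a random $\{0,1\}$-vector and $S$ a random integer taking
finitely many values. Call the pair $(X,S)$ {\em good} if the law of $S$
is LC and, for every increasing $f$, the function $\E[f(X)\mid S=s]$ is
increasing on the support of $S$.

\begin{lemma}\label{step}
Let $(X,S)$ be good, and let $B\in\{0,1\}$ be independent of $(X,S)$, with
$p=\Pr(B=1)\in(0,1)$. Then $((X,B),S+B)$ is good.
\end{lemma}

\begin{proof}
Let $h_s=\Pr(S=s)$ have support $\{l,\ldots,m\}$. Log-concavity says that
$h_s/h_{s-1}$ decreases, from $\infty$ at $s=l$ to $0$ at $s=m+1$. The law
of $S+B$ is $u_s=(1-p)h_s+ph_{s-1}$, with support $\{l,\ldots,m+1\}$. It
is LC, because each term on the right side of
\begin{align*}
u_s^2-u_{s-1}u_{s+1}
={}&(1-p)^2(h_s^2-h_{s-1}h_{s+1})+p^2(h_{s-1}^2-h_{s-2}h_s)\\
&+p(1-p)(h_{s-1}h_s-h_{s-2}h_{s+1})
\end{align*}
is nonnegative. Also, $q_s:=\Pr(B=1\mid S+B=s)=ph_{s-1}/u_s$ increases
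from $q_l=0$ to $q_{m+1}=1$.

For increasing $f$, the function $f_j(s)=\E[f(X,j)\mid S=s]$ is increasing
in both $j$ and $s$. So for $l\le s\le m$,
\begin{align*}
\E[f(X,B)\mid S+B=s]&=(1-q_s)f_0(s)+q_sf_1(s-1)\\
&\le(1-q_s)f_0(s)+q_sf_1(s)\\
&\le(1-q_{s+1})f_0(s)+q_{s+1}f_1(s)\\
&\le(1-q_{s+1})f_0(s+1)+q_{s+1}f_1(s)\\
&=\E[f(X,B)\mid S+B=s+1].
\end{align*}
(The undefined terms $f_1(l-1)$ and $f_0(m+1)$ have coefficient zero.)
\end{proof}

Now take $V=\{0\}\cup[n]$ and write $\eta=(\eta_0,\xi)$, with
$\xi\in\{0,1\}^n$. An almost exchangeable measure with exceptional
coordinate $0$ has the form
\begin{equation}\label{ab}
\mu(\eta_0,\xi)\propto
\begin{cases}
a_{|\xi|}&\text{if }\eta_0=0,\\
b_{|\xi|}&\text{if }\eta_0=1,
\end{cases}
\end{equation}
for some nonnegative sequences $a=(a_s)_{s=0}^n$ and $b=(b_s)_{s=0}^n$.

\begin{prop}\label{crit}
The measure \eqref{ab} is NA+ provided that
\begin{itemize}
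\item[\rm(i)] $a+tb$ is LC for every $t>0$, and
\item[\rm(ii)] $b_s/a_s\in[0,\infty]$ is decreasing on the support of
$a+b$.
\end{itemize}
\end{prop}

\begin{proof}
Since NA passes to limits, we may assume that the field $W$ is positive
and finite. Take independent bits $B_1,\ldots,B_n$ with
$\Pr(B_i=1)=W_i/(1+W_i)$ and, independently of these, a pair $(B_0,Y)$
with
\[
\Pr(B_0=j,\ Y=-s)\propto
\begin{cases}
a_s&\text{if }j=0,\\
W_0b_s&\text{if }j=1.
\end{cases}
\]
Multiplying these weights shows that $W\circ\mu$ is the law of
$(B_0,\ldots,B_n)$ given the event
\[
Q=\{Y+B_1+\cdots+B_n=0\}.
\]
The pair $(B_0,Y)$ is good, since the law of $Y$ is LC by (i), and
$\Pr(B_0=1\mid Y=y)$ is increasing in $y$ by (ii).

Partition $V$ into sets $I$ and $J$, with $0\in I$, and let $f$ and $g$ be
increasing functions of $B_I=(B_i)_{i\in I}$ and $B_J=(B_i)_{i\in J}$
respectively. Put
\[
S=Y+\sum_{i\in I\setminus\{0\}}B_i,\qquad T=\sum_{i\in J}B_i,
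\]
so that $Q=\{S=-T\}$. Repeated use of Lemma \ref{step}, starting from
$(B_0,Y)$, shows that $(B_I,S)$ is good. Starting instead from the empty
vector and the constant $0$, it shows that $(B_J,T)$ is good. Hence
$F(s)=\E[f\mid S=s]$ and $G(t)=\E[g\mid T=t]$ are increasing. As the two
pairs are independent,
\begin{align*}
\E[fg\mid Q]&=\E[F(-T)G(T)\mid Q]\\
&\le\E[F(-T)\mid Q]\;\E[G(T)\mid Q]=\E[f\mid Q]\;\E[g\mid Q].
\end{align*}
The inequality is Chebyshev's: a decreasing and an increasing function of
one real random variable have nonpositive covariance.
\end{proof}

\section{Counterexamples}\label{Ctrx}

Condition (i) controls mixtures of $a$ and $b$, whereas the rank sequence
combines $a$ with a {\em shift} of $b$. The examples exploit this
difference.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\ge2$ and $n=2k-1$. Let $\nu_k$ be the measure \eqref{ab}, on $2k$
variables, with the following weights and all others zero.
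\[
\begin{array}{c|cccc}
s&k-2&k-1&k&k+1\\ \hline
a_s&0&18&27&40\\
b_s&40&27&18&0
\end{array}
\]
Condition (ii) is clear from the table. Condition (i) holds because
\begin{align*}
(18+27t)^2-40t(27+18t)&=9(t-6)^2,\\
(27+18t)^2-40(18+27t)&=9(6t-1)^2.
\end{align*}
So $\nu_k$ is NA+. Its rank sequence is
$r_i\propto\binom{n}{i}a_i+\binom{n}{i-1}b_{i-1}$. Since
$\binom{n}{k-1}=\binom nk$ and
$\binom{n}{k-2}=\binom{n}{k+1}=\frac{k-1}{k+1}\binom nk$, we get
\[
\frac{r_{k-1}}{r_k}=\frac{r_{k+1}}{r_k}
=\frac{18+40\frac{k-1}{k+1}}{54}=\frac{29k-11}{27(k+1)}.
\]
ULC requires this ratio to be at most
$\binom{2k}{k-1}/\binom{2k}{k}=k/(k+1)$, which fails for $k\ge6$.
Unimodality requires it to be at most $1$, which fails for $k\ge20$.
\end{proof}

The original examples of \cite{KN} have $(1,\beta,\beta^2)$ in place of
$(40,27,18)$, with $1/\sqrt2\le\beta<1$. Proposition \ref{crit} applies to
them just as quickly, since
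$(\beta+\beta^2t)^2-(\beta^2+\beta t)=\beta(2\beta^2-1)t+\beta^4t^2\ge0$,
and the other inequality in (i) follows on replacing $t$ by $1/t$.

\section{Proof of Theorem \ref{TFM}}\label{SFM}

We keep the notation $\eta=(\eta_0,\xi)$ and assume $n\ge1$, the case of
one variable being trivial. As in \cite[Theorem 19]{KN}, we first prove a
statement about arbitrary measures. The idea is that an increasing subset
of $\{0,1\}\times\{0,\ldots,n\}$ is cut out by one linear inequality.
Taking the covariance with such a linear form is a familiar device for
weighted majority functions; see \cite{HKM}.

\begin{lemma}\label{infl}
Let $\mu$ be any measure on $\{0,1\}^V$, and let $D$ be the support of
$(\eta_0,|\xi|)$. If $F(j,s)=\E[f\mid\eta_0=j,\ |\xi|=s]$ is increasing on
$D$, then $\Cov(f,\eta_i)\ge0$ for some $i\in V$.
\end{lemma}

\begin{proof}
We may assume $\E f=0$. For $j\in\{0,1\}$, let $s_j$ be the least $s$ such
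that $(i,s)\in D$ and $F(i,s)>0$ for some $i\le j$, or $n+1$ if there is
no such $s$. Then $s_0\ge s_1$, and on $D$ we have $F(j,s)>0$ exactly when
$s\ge s_j$. Thus $F(j,s)(s-s_j)\ge0$ on $D$. Writing
$s_j=s_0-(s_0-s_1)j$ and taking expectations gives
\[
\sum_{i=1}^n\Cov(f,\eta_i)+(s_0-s_1)\Cov(f,\eta_0)\ge0,
\]
so the covariances are not all negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TFM}]
Conditioning preserves almost exchangeability, so it is enough to consider
$W\circ\mu$ with $\mu$ as in \eqref{ab} and $W$ positive and finite. Let
$f$ be increasing, and let $B_1,\ldots,B_n$ be as in the proof of
Proposition \ref{crit}. For the measure $W\circ\mu$ and $(j,s)\in D$,
\[
F(j,s)=\E[f(j,B_1,\ldots,B_n)\mid B_1+\cdots+B_n=s].
\]
The right side is defined on all of $\{0,1\}\times\{0,\ldots,n\}$. It is
clearly increasing in $j$, and it is increasing in $s$ by
Lemma \ref{step}. Now apply Lemma \ref{infl}.
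\end{proof}

\section{Proof of Theorem \ref{five}}\label{Sfive}

Here $V=[n]$, configurations are regarded as subsets, and
$\alpha_X=\mu(X)$, with braces omitted in subscripts. The class of NC+
measures is closed under external fields, conditioning, projection
(passing to a marginal) and complementation of all coordinates. We use two
basic facts from Wagner \cite[Theorem 4.4 and Proposition 4.7(a)]{Wagner}:
if $\mu$ is NC+, then the support of its rank sequence is an interval, and
\begin{equation}\label{NLC}
\alpha_X\alpha_Y\ge\alpha_{X\cap Y}\,\alpha_{X\cup Y}
\qquad\text{for all }X,Y\subseteq[n].
\end{equation}
The reduction to the next lemma is that of \cite{KN}. What is new is the
proof of \eqref{Aone}, which takes up most of the argument there.

\begin{lemma}\label{four}
Let $\mu$ be NC+, with $n=4$. Put $x=\alpha_{12}\alpha_{34}$,
$y=\alpha_{13}\alpha_{24}$, $z=\alpha_{14}\alpha_{23}$, $A=x+y+z$ and
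$p_i=\alpha_i\alpha_{[4]\setminus\{i\}}$. Then $3\sum p_i\le4A$.
\end{lemma}

\begin{proof}
We may assume that some $p_i$ is positive and then, relabeling and scaling
the weights, that $p_4=\max p_i=1$. By \eqref{NLC},
\[
p_1=(\alpha_1\alpha_{123})(\alpha_4\alpha_{234})
\le(\alpha_{12}\alpha_{13})(\alpha_{24}\alpha_{34})=xy,
\]
and likewise $p_2\le xz$ and $p_3\le yz$.

Impose the field $(1,1,1,t)$, project on $[3]$, and apply \eqref{NLC} to
$\{1\}$ and $\{2,3\}$. This gives, for all $t>0$,
\[
(\alpha_1+t\alpha_{14})(\alpha_{23}+t\alpha_{234})
\ge(\alpha_\emptyset+t\alpha_4)(\alpha_{123}+t\alpha_{1234})\ge t.
\]
The left side divided by $t$ has infimum $p_1+z+2\sqrt{p_1z}$. Therefore
\[
1\le\sqrt{p_1}+\sqrt z\le\sqrt{xy}+\sqrt z\le\frac{x+y}2+\frac{1+z}2,
\]
that is,
\begin{equation}\label{Aone}
A\ge1.
\end{equation}
If $A\ge3$, then $3\sum p_i\le12\le4A$. If $1\le A\le3$, then
\[
3\sum p_i\le3+3(xy+xz+yz)\le3+A^2\le4A.\qedhere
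\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
By \eqref{NLC} and Cauchy--Schwarz,
$r_0r_2\le\sum_{i<j}\alpha_i\alpha_j\le\frac{n-1}{2n}r_1^2$. This is the
ULC inequality at rank $1$ (as in \cite{CW}). By complementation, it
remains only to treat rank $2$ for $n=4,5$.

For $j=0,1,2$, let $R_j$ be the sum of $\alpha_X\alpha_Y$ over unordered
pairs of $2$-sets with $|X\cap Y|=j$, so that $r_2^2=2R_0+2R_1+R_2$. In
the expansion of $r_1r_3$, bound the terms $\alpha_i\alpha_X$ with
$i\in X$ by \eqref{NLC}. Bound the remaining terms by Lemma \ref{four},
applied to the restriction of $\mu$ to the subsets of each $4$-set. The
result is
\[
r_1r_3\le\tfrac43R_0+R_1.
\]
Also, $2\alpha_X\alpha_Y\le\alpha_X^2+\alpha_Y^2$ gives
$2R_0\le\binom{n-2}{2}R_2$ and $R_1\le(n-2)R_2$. Hence
\begin{align*}
9r_1r_3&\le12R_0+9R_1\le8R_0+8R_1+4R_2=4r_2^2&&\text{if }n=4,\\
2r_1r_3&\le\tfrac83R_0+2R_1\le2R_0+2R_1+R_2=r_2^2&&\text{if }n=5,
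\end{align*}
which are the required inequalities.
\end{proof}

\end{document}
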